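\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\T{{\rm Tr}\,}
\def\Cum{{\rm Cum}}
\def\Re{{\rm Re}\,}
\def\vep{\varepsilon}
\def\vs{\vskip 0.3cm}

\begin{document}

\title{On the Asymptotic Expansion of the Free Energy of Erd\H os-R\'enyi Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider matrix models in which the Gaussian matrix is replaced by the centered adjacency matrix of the random graph $G(n,1/2)$ or, more generally, by a Wigner matrix whose entries have a symmetric sub-Gaussian law. For even polynomial potentials with small couplings in the normalization of 't Hooft, we prove that the logarithm of the partition function equals the sum of the first $n$ terms of its cumulant expansion, up to an exponentially small error.

It follows that the free energy has a complete asymptotic expansion in powers of $1/n$, with factorial bounds on the remainders. Its coefficients are sums over connected diagrams and are analytic in a common domain. This is the discrete counterpart of the theorem of Ercolani and McLaughlin. As an application, we find a large deviation probability of order $e^{-cn^2}$ up to a bounded factor.
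\end{abstract}

\section{Introduction}

The relation between matrix integrals and maps \cite{tH,BIZ} is obtained by expanding the logarithm of a partition function in cumulants and regrouping the terms by powers of the dimension,
$$
{1\over n^2}\log \E\left\{e^{gn\T H^q}\right\}\sim\sum_{j\ge0}{F_j(g)\over n^j}.\eqno(1.1)
$$
For a Gaussian matrix $H$ the cumulant series diverges, and for a long time (1.1) was only formal. Ercolani and McLaughlin \cite{EM} proved that for small couplings it is a true asymptotic expansion, with coefficients analytic in a common neighborhood of zero (see also \cite{BI,GM,BG}). These proofs use the joint density of the eigenvalues or integration by parts. Neither is available when the entries of $H$ are discrete.

Khorunzhiy \cite{Kh} introduced discrete matrix models built on the Erd\H os-R\'enyi random graph, with potentials given by the numbers of walks and of closed walks. He found the limits of their cumulants and left open the passage from the cumulants to the free energy, referring to \cite{EM,BI} for the Gaussian case. In his normalization the tree-like diagrams dominate, and limits of this kind can now be studied by large deviation methods \cite{CV,CD,BC,Au}.

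These methods do not reach the normalization (1.1), where the adjacency matrix of a dense graph is centered and divided by $\sqrt n$. Models of sign matrices on this scale were proposed as models of glasses in \cite{CKPR}, where their high temperature series was identified, to the leading order in $n$, with that of a spherical model (see also \cite{HMS}). Cumulants of traces of Wigner matrices are studied in \cite{MM,BM}. For a Wigner matrix added to a Gaussian one, Buc-d'Alch\'e and Hiesmayr \cite{BH} recently obtained the prospective large deviation rate as a formal series, and stated its convergence and validity as a conjecture.

In this paper we prove (1.1) to all orders for discrete models with even potentials. The simplest case of our main result, Theorem 5.1, is as follows. Let $\sqrt nH$ be a symmetric matrix with zero diagonal and independent uniform signs above it, and let $q$ be even. Then for $-\vep\le g\le0$
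$$
\log \E\left\{e^{gn\T H^q}\right\}=\sum_{k=1}^n{g^k\over k!}\,\Cum_k(n\T H^q)+O(e^{-n/2}),\eqno(1.2)
$$
and for all $m\ge0$ and $n\ge C$
$$
\Big|{1\over n^2}\log \E\left\{e^{gn\T H^q}\right\}-\sum_{j<m}{F_j(g)\over n^j}\Big|\le C\,m!\left({2\over n}\right)^m.\eqno(1.3)
$$
Here $\vep$ and $C$ depend on $q$ only, and all $F_j$ are analytic for $|g|<\vep$. The theorem also covers open walks, sums of such potentials, all symmetric sub-Gaussian entries, and couplings of both signs under a cutoff of $\|H\|$. For potentials with odd terms we construct the functions $F_j$, but we do not prove (1.3).

Bounds on the first $n$ cumulants cannot by themselves give (1.2), because the average is dominated by moments of order $n^2$. Our idea is to replace the Gibbs weight by the square of an integral over $SU(n)$ with a complex integrand. The new weight is non-negative, it is exponentially close to the original one when $\|H\|$ is bounded, and its average has no zeros in a complex disc that does not depend on $n$. Then (1.2) follows from the Schwarz lemma.

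Several tools have earlier origins. The tree bound of Lemma 3.1 comes from constructive matrix theory \cite{R}. The interpolation in $1/n$ of Lemma 3.4 follows the polynomial method of \cite{CGTV}. Lemmas 3.2 and 4.2 implement the idea of representing a complex weight by a probability measure on a complex domain \cite{P,W}; the second of them also uses the curvature argument of \cite{BE}.

The models are defined in Section 2. In Section 3 we bound the cumulants and construct the functions $F_j$. Section 4 contains two lemmas on averages with complex weights. In Section 5 we state and prove the main theorem. Section 6 gives the Central Limit Theorem and a sharp large deviation estimate, and Section 7 is a summary.

\section{Discrete matrix models in the normalization of 't Hooft}

\subsection{Random graphs and symmetric Wigner matrices}

Let $a_{ij}$, $1\le i<j\le n$, be independent copies of a real random variable $a$ such that
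$$
a\ \hbox{and}\ -a\ \hbox{have the same law},\qquad \E\, a^{2k}\le(2k-1)!!\quad(k\ge1).\eqno(2.1)
$$
Every symmetric sub-Gaussian variable satisfies (2.1) after a rescaling. We set $a_{ji}=a_{ij}$, $a_{ii}=0$ and $H=n^{-1/2}(a_{ij})$, where $n\ge2$. The main example is the Seidel matrix of $G(n,1/2)$, for which $a_{ij}=-1$ if the edge $\{i,j\}$ is present and $a_{ij}=1$ otherwise. We label the $N=n(n-1)/2$ pairs $i<j$ by a single index $\alpha$.

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert-Schmidt norms.

\subsection{Potentials and partition functions}

Let $\Pi$ be the orthogonal projection on the constant vectors. The weighted numbers of closed walks and of all walks of $q$ steps are
$$
X_n^{(q)}=\T H^q,\qquad Y_n^{(q)}={1\over n}\sum_{i,j}(H^q)_{ij}=\T \Pi H^q .
$$
Fix a degree $d$. Given couplings $g=(g_q,g'_q)_{q=1}^d\in{\bf C}^{2d}$, we put $|g|=\sum_q(|g_q|+|g_q'|)$ and
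$$
V_n(g)=n\sum_{q=1}^d\left(g_qX_n^{(q)}+g_q'Y_n^{(q)}\right).
$$
We say that $g$ is {\it even} if $g_q=g_q'=0$ for all odd $q$. Our aim is to compare
$$
Z_n(g,L)=\E\left\{e^{V_n(g)};\ \|H\|\le L\right\}\quad\hbox{and}\quad S_n(g)=\sum_{k=1}^n{1\over k!}\Cum_k(V_n(g)),\eqno(2.2)
$$
where the value $L=\infty$ is allowed. The letter $C$ denotes constants that depend on $d$ only and may change from line to line.

\section{Cumulant expansions and connected diagrams}

In this section $g$ need not be even.

\subsection{Trees and Gaussian cumulants}

Let $G_1,G_2$ be independent real $n\times n$ matrices with independent ${\cal N}(0,1/n)$ entries. A {\it word} is a random variable $n\T(C_1\Gamma_1\cdots C_l\Gamma_l)$ with $l\le d$, where the matrices $C_i$ are complex and non-random, and each letter $\Gamma_i$ is one of $G_1,G_2,G_1^T,G_2^T$.

\vs
{\bf Lemma 3.1.} {\it Let $f_1,\dots,f_k$ be words, $k\le n$. Assume that all their matrices $C_i$ have norm at most one, except for one matrix $B$ in $f_1$. Then}
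$$
|\Cum(f_1,\dots,f_k)|\le k!\,C^k\,n\|B\|_1 .
$$

{\it Proof.} We use the tree formula \cite{BK,AR}. For polynomials $f_i$ of a standard Gaussian vector,
$$
\Cum(f_1,\dots,f_k)=\sum_{\cal T}\int_{[0,1]^{\cal T}}\E_{{\cal T},w}\Big\{\prod_{\{i,j\}\in{\cal T}}(\nabla_{\xi_i}\cdot\nabla_{\xi_j})\prod_{i=1}^kf_i(\xi_i)\Big\}\,dw .
$$
The sum runs over the $k^{k-2}$ trees on $\{1,\dots,k\}$. The $\xi_i$ are jointly Gaussian standard vectors, and the correlation of $\xi_i$ and $\xi_j$ is the minimum of $w$ along the path from $i$ to $j$.

Apply the operators $\nabla_{\xi_i}\cdot\nabla_{\xi_j}$ one after another. Each of them removes a letter of $f_i$ and a letter of $f_j$, in at most $d^2$ ways, and gives a factor $1/n$. Since ${\cal T}$ has no cycles, these letters lie in two different traces. The sum over matrix indices joins the two traces into one, possibly with a transposition. Thus each tree gives at most $d^{2k}$ terms, each equal to $n$ times a single trace that contains $B$ or $B^T$ once.

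Such a term is bounded by $n\|B\|_1$ times the product of the norms of at most $dk$ letters. We have $\P\{\|G_1\|>2+t\}\le e^{-nt^2/2}$ \cite{DS}, and hence $\E(1+\|G_1\|)^{dk}\le C^k$ for $k\le n$. H\"older's inequality and the bound $k^{k-2}\le e^kk!$ complete the proof.

\subsection{Gaussian variables with complex variances}

Let $\E_s$ be the expectation under which the $a_\alpha$ are independent centered Gaussian variables with variances $s_\alpha$. If $f$ is a polynomial of the $a_\alpha$, then $\E_sf$ is a polynomial of $s$, and
$$
\E f=\Lambda(\E_sf),\qquad\hbox{where}\qquad \Lambda\Big(\prod_\alpha s_\alpha^{k_\alpha}\Big)=\prod_\alpha{\E\,a^{2k_\alpha}\over(2k_\alpha-1)!!}\in[0,1].\eqno(3.1)
$$
The linear functional $\Lambda$ extends by Taylor series to functions holomorphic near the polydisc ${\cal P}=\{s\in{\bf C}^N:\ |s_\alpha|\le10\}$.

\vs
{\bf Lemma 3.2.} {\it Let $u$ and $f$ be holomorphic near ${\cal P}$, and let $|\partial_\alpha u|\le1/10$ on ${\cal P}$ for all $\alpha$. Then}
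$$
\Lambda(e^u)\neq0\qquad\hbox{and}\qquad|\Lambda(fe^u)|\le\max_{\cal P}|f|\cdot|\Lambda(e^u)| .
$$

{\it Proof.} Consider first one variable. We can assume that $u(0)=0$. Then $|u|\le1$, and the $j$-th Taylor coefficient of $e^u$ is at most $e\,10^{-j}$ in modulus. Therefore $|\Lambda(e^u)-1|\le e/9$ and $|\Lambda(s^ke^u)|\le1+e/9$. The numbers $\ell_k=\Lambda((s/10)^ke^u)/\Lambda(e^u)$ thus satisfy $|\ell_k|\le2\cdot10^{-k}$. Checking on monomials, we get
$$
{\Lambda(fe^u)\over\Lambda(e^u)}=\int_0^{2\pi}f(10e^{i\theta})\Big(1+2\,\Re\sum_{k\ge1}\ell_ke^{-ik\theta}\Big){d\theta\over2\pi}.
$$
The expression in parentheses is positive and has mean one, which gives the claim.

In general, let $\Lambda_N$ act on the last variable only. By the case just treated, $\Lambda_N(e^u)$ has no zeros on the polydisc of the other variables, so it equals $e^{\tilde u}$ with $\tilde u$ holomorphic. For the same reason, $\partial_\alpha\tilde u=\Lambda_N(e^u\partial_\alpha u)/\Lambda_N(e^u)$ is bounded by $1/10$, and $\tilde f=\Lambda_N(fe^u)/\Lambda_N(e^u)$ is bounded by $\max|f|$. The lemma follows by induction.

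\vs
The hypothesis of the lemma also holds for $tu$, $0\le t\le1$. Hence we can define
$$
\log\Lambda(e^u)=\int_0^1{\Lambda(ue^{tu})\over\Lambda(e^{tu})}\,dt,\qquad\hbox{and}\qquad|\log\Lambda(e^u)|\le\max|u| .\eqno(3.2)
$$
This logarithm is holomorphic in any parameter on which $u$ depends holomorphically.

\vs
{\bf Lemma 3.3.} {\it If $k\le n$, then $|\Cum_k(V_n(g))|\le k!\,(C|g|)^kn^2$.}

\vs
{\it Proof.} Let $\kappa_k(s)$ be the $k$-th cumulant of $V_n(g)$ under $\E_s$, and let $\kappa_k^+(s)$ be the same cumulant with all couplings replaced by their moduli. By the Wick formula, $\kappa_k^+$ is a polynomial of degree at most $dk/2$ whose coefficients are non-negative and dominate those of $\kappa_k$. The same formula shows that $\kappa_k^+$ can only increase when independent centered Gaussian entries are added on the diagonal. Applying Lemma 3.1 to the matrix $\sqrt5(G_1+G_1^T)$, we get
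$$
\kappa_k^+(10,\dots,10)\le k!\,(C|g|)^kn^2 .
$$
The $N$ derivatives $\partial_\alpha\kappa_k^+$ at this point are equal by symmetry, and their sum is at most $dk\,\kappa_k^+/20$. Hence $|\partial_\alpha\kappa_k|\le k!\,(C|g|)^k$ on ${\cal P}$.

It follows that for some $\vep_0=\vep_0(d)>0$ and all complex $z$ with $|z||g|\le\vep_0$, the function $u_z=\sum_{k\le n}z^k\kappa_k/k!$ satisfies the hypothesis of Lemma 3.2 and is bounded by $n^2$. By (3.1),
$$
\Lambda(e^{u_z})=\sum_{k=0}^n{z^k\over k!}\,\E\,V_n(g)^k+O(z^{n+1}),\qquad z\to0.
$$
So the first $n$ Taylor coefficients of $\log\Lambda(e^{u_z})$ are $\Cum_k(V_n(g))/k!$. By (3.2) this function is bounded by $n^2$, and Cauchy's inequality gives the result.

\subsection{Sums over connected diagrams}

As in \cite{Kh}, we expand $\Cum_k(V_n(g))$ into a sum over $k$-tuples of walks. The {\it diagram} $\delta$ of a $k$-tuple records the types and lengths of the walks, and which of their vertices coincide. Let $\nu(\delta)$ be the number of distinct vertices, $q(\delta)$ the total length, and $x(\delta)$ the number of walks of type $X$. Then
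$$
\Cum_k(V_n(g))=\sum_\delta {\cal W}(\delta)\,n^{x(\delta)-q(\delta)/2}\,n(n-1)\cdots(n-\nu(\delta)+1).\eqno(3.3)
$$
The weight ${\cal W}(\delta)$ is the product of the $k$ couplings and of the joint cumulant of the $k$ monomials in the $a_\alpha$. It does not depend on $n$, and it vanishes unless the walks are connected through common edges and $q(\delta)$ is even.

Thus (3.3) is a Laurent polynomial in $n$. By Lemma 3.3 it has no powers above $n^2$. Therefore
$$
{1\over k!\,n^2}\Cum_k(V_n(g))=p_k(1/n),\qquad p_k(x)=\sum_{j\ge0}p_{k,j}(g)x^j,
$$
where $p_k$ has degree at most $(d+2)k$, and each $p_{k,j}$ is a homogeneous polynomial of degree $k$ in $g$. We define
$$
F_j(g)=\sum_{k\ge1}p_{k,j}(g).\eqno(3.4)
$$

{\bf Lemma 3.4.} {\it There is $\vep_1=\vep_1(d)>0$ such that each series (3.4) converges uniformly in the complex ball $|g|\le\vep_1$. In this ball, for all $n\ge2$ and $m\ge0$,}
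$$
\Big|{1\over n^2}S_n(g)-\sum_{j<m}{F_j(g)\over n^j}\Big|\le4\,m!\left({2\over n}\right)^m .\eqno(3.5)
$$

{\it Proof.} Put $l=(d+2)k$. The polynomial $y^lp_k(1/y)$ has degree at most $l$. By Lemma 3.3 it is bounded by $(2l)^l(C|g|)^k$ at $y=l,l+1,\dots,2l$. On the circle $|y|=k/2$, the sum of the moduli of the Lagrange basis polynomials for these nodes is at most
$$
\sum_{i=0}^l{(3l)^l\over i!\,(l-i)!}\le(6e)^l .
$$
Hence $|p_k(x)|\le(24e(d+2))^l(C|g|)^k\le e^{-k}$ for $|x|=2/k$, if $\vep_1$ is small. This gives $|p_{k,j}|\le e^{-k}(k/2)^j$ and the convergence of (3.4).

The difference in (3.5) consists of the terms $p_{k,j}n^{-j}$ with $k\le n$, $j\ge m$, and of those with $k>n$, $j<m$. For each $k$ they contribute at most $2e^{-k}(k/n)^m$. It remains to use $k^m\le2^mm!\,e^{k/2}$ and to sum over $k$. Lemma 3.4 is proved.

\vs
{\it Remark.} The symmetry in (2.1) cannot be dropped. Let $a_{ij}$ be the edge indicator of $G(n,p)$ minus $p$. Then $n^{-2}\Cum_9(n\T H^4)$ is unbounded for all but finitely many $p$, so that (1.1) does not exist even as a formal series.

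Indeed, for small $p$ the cumulants of $a$ of orders $2,\dots,36$ are positive, and the formula of Leonov and Shiryaev \cite{LS} for cumulants of products shows that all ${\cal W}(\delta)\ge0$. Take a 4-cycle, and attach to each of its edges two copies of a further 4-cycle with two new vertices. This diagram has nine walks, twelve vertices and positive weight, so it contributes a term of order $n^3$. Hence the coefficient of some power $n^j$, $j\ge3$, in (3.3) is a non-zero polynomial of $p$.

\section{Averages with complex weights}

\subsection{Laplace transform of $H^2$}

{\bf Lemma 4.1.} {\it On the set of complex matrices with $\|Q\|\le1/80$, we have $\E\,e^{n\T QH^2}=e^{\Psi(Q)}$, where $\Psi$ is holomorphic, $\Psi(0)=0$, and}
$$
|\Psi(Q)-\Psi(Q')|\le80\,n\,\|Q-Q'\|_1 .\eqno(4.1)
$$

{\it Proof.} For $x\in{\bf C}^N$, let $\hat x$ be the symmetric matrix with zero diagonal and entries $x_\alpha$. Define a symmetric $N\times N$ matrix $J_Q$ by
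$$
x^TJ_Qy=\T Q\hat x\hat y+\T Q\hat y\hat x .
$$
Then $n\T QH^2={\bf a}^TJ_Q{\bf a}/2$, where ${\bf a}=(a_\alpha)$. Since $\|\hat x\|_2^2=2|x|^2$, we have $\|J_Q\|\le4\|Q\|$. If $Q$ has rank one, then $J_Q$ has rank at most $2n$. The singular value decomposition therefore gives $\|J_Q\|_1\le8n\|Q\|_1$ for all $Q$.

Put $\sigma={\rm diag}(s_\alpha)$ and $u(s)=-{1\over2}\T\log(1-\sigma J_Q)$. On ${\cal P}$ we have $\|\sigma J_Q\|\le1/2$. We claim that $\E\,e^{n\T QH^2}=\Lambda(e^u)$. Indeed, after the substitution of $zQ$ for $Q$, both sides are holomorphic for $|z|<2$, the left one by (2.1), and their Taylor coefficients agree by (3.1).

Next, $\partial_\alpha u={1\over2}(J_Q(1-\sigma J_Q)^{-1})_{\alpha\alpha}$ is bounded by $1/20$. So Lemma 3.2 applies, and we define $\Psi$ by (3.2). The derivative of $u$ with respect to $Q$ in a direction $B$ is ${1\over2}\T(1-\sigma J_Q)^{-1}\sigma J_B$, which is bounded by $10\|J_B\|_1\le80n\|B\|_1$. By Lemma 3.2 the derivative of $\Psi$ obeys the same bound. Lemma 4.1 is proved.

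\subsection{Integrals over the special unitary group}

Let $dU$ denote the normalized Haar measure, and put
$$
\Omega_\rho=\{U\in SL_n({\bf C}):\ \|U\|\le e^\rho,\ \|U^{-1}\|\le e^\rho\},\qquad D_Bf(U)={d\over dh}f(Ue^{hB})\Big|_{h=0}.
$$

{\bf Lemma 4.2.} {\it Let $u$ and $f$ be holomorphic near $\Omega_1$, and let $|D_Bu|\le n\|B\|_1/40$ on $\Omega_1$ for all traceless $B$. Then
$$
\int_{SU(n)}e^udU\neq0,\qquad\Big|\int_{SU(n)}fe^udU\Big|\le\max_{\Omega_1}|f|\cdot\Big|\int_{SU(n)}e^udU\Big| .\eqno(4.2)
$$
The same holds on $SU(n)\times SU(n)$, if the hypothesis holds on $\Omega_1\times\Omega_1$ in each variable. In both cases the logarithm of the integral can be defined and bounded as in (3.2).}

\vs
{\it Proof.} Let $\{A_l\}$ be a basis of the traceless anti-Hermitian matrices, orthonormal for the form $-n\T AB$. It satisfies $\sum_l[A_l,[A_l,B]]=-2B$ for traceless $B$. Write $D_l=D_{A_l}$ and $\Delta=\sum_lD_l^2$; this operator commutes with every $D_B$.

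The function $v_t=e^{t\Delta}e^u$ is an average of the right translates of $e^u$ by elements of $SU(n)$. It is holomorphic near $\Omega_1$, and $v_t(I)\to\int e^udU$ as $t\to\infty$. Where $v_t\neq0$, we put locally $u_t=\log v_t$ and
$$
b_t=\sum_l(D_lu_t)A_l,\qquad w_t(U,B)=\T Bb_t(U)=-{1\over n}D_{B^\circ}u_t(U),
$$
where $B^\circ$ is the traceless part of $B$. Since $\|B^\circ\|_1\le2\|B\|_1$, we have $\|b_0\|\le1/20$ on $\Omega_1$.

{\it The equation for $w$.} We have $\partial_tu_t=\Delta u_t+\sum_l(D_lu_t)^2$. We apply $D_B$ to this relation. The tensor $\sum_lA_l\otimes[A_l,B]$ is antisymmetric, so the commutator terms cancel, and
$$
\partial_tw=\Delta w+2D_bw,\qquad D_b=\sum_l(D_lu_t)D_l .
$$
Let $R_l$ be the derivative along the flow $B\mapsto e^{hA_l}Be^{-hA_l}$. Then $\sum_lR_l^2w=-2w$. The same antisymmetry gives $\sum_lD_lD_{[A_l,B]}={1\over2}\sum_lD_{[A_l,[A_l,B]]}$, so that $\sum_lD_lR_lw=-w$. Consequently,
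$$
\partial_tw-2D_bw={\cal L}w-{1\over2}w,\qquad{\cal L}=\sum_l\Big(D_l-{1\over2}R_l\Big)^2 .\eqno(4.3)
$$

{\it The maximum principle.} Put $\rho(t)=(1+e^{-t/4})/2$, and consider the compact set ${\cal R}_T=\{(t,U):\ 0\le t\le T,\ U\in\Omega_{\rho(t)}\}$. Suppose that
$$
v_t\neq0\quad\hbox{and}\quad\|b_t\|\le e^{-t/4}/16\quad\hbox{on}\ \ {\cal R}_T.\eqno(4.4)
$$
We show that then $\|b_t\|\le e^{-t/4}/20$ on ${\cal R}_T$. If not, the function $e^{t/4}\Re w_t(U,B)$ attains a positive maximum over ${\cal R}_T\times\{\|B\|_1\le1\}$ at a point with $t>0$. The flows of the real vector fields $D_l-R_l/2$ preserve this set, so $\Re{\cal L}w\le0$ at this point. For $0\le h\le t$ we have
$$
\rho(t-h)-\rho(t)\ge he^{-t/4}/8\ge2h\|b_t(U)\| ,
$$
so the curve $(t-h,Ue^{2hb_t(U)})$ stays in ${\cal R}_T$. We differentiate along this curve at $h=0$. Since $w$ is holomorphic in $U$, we get $\Re(\partial_tw-2D_bw)\ge-{1\over4}\Re w$. This contradicts (4.3).

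{\it Continuation.} Under (4.4), Cauchy's inequality at the point $I$ gives $|\partial_tu_t(I)|\le C_ne^{-t/4}$. By the polar decomposition, every point of $\Omega_{\rho(t)}$ is joined to $I$ inside this set by a path of bounded length. Hence $\log|v_t|$ is bounded on ${\cal R}_T$, uniformly in $T$. The set of $T$ for which (4.4) holds contains $0$. It is closed by the last bound, and open by the previous step. So (4.4) holds for all $T$, and $\lim_{t\to\infty}v_t(I)\neq0$.

The function $f_t=e^{t\Delta}(fe^u)/v_t$ satisfies $\partial_tf_t-2D_bf_t=\Delta f_t$. Let $\gamma>0$ and $|\zeta|=1$. At a positive maximum of $e^{-\gamma t}\Re\zeta f_t$ over ${\cal R}_T$ with $t>0$, the same curve would give $\gamma\,\Re\zeta f_t\le\Re\zeta\Delta f_t\le0$, which is impossible. Hence $|f_t(I)|\le\max_{\Omega_1}|f|$. Letting $t\to\infty$, we obtain (4.2).

For two variables, we integrate over them in turn, exactly as in the proof of Lemma 3.2. Lemma 4.2 is proved.

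\section{Asymptotic expansion of the free energy}

\subsection{Main result}

{\bf Theorem 5.1.} {\it For every $d$ there exist $\vep>0$ and $C$ with the following property. Assume (2.1). Let $g$ be even, $|g|\le\vep$, and let $L\in[150,\infty]$ be such that
$$
\Re\sum_qg_qx^q\le\vep x^2,\qquad\Re\sum_qg_q'x^q\le\vep x^2\qquad\hbox{for all real $x$ with $|x|\le L$}.\eqno(5.1)
$$
Then

A) for all $n\ge2$,
$$
\left|Z_n(g,L)-e^{S_n(g)}\right|\le Ce^{-n/2}\,e^{S_n(\Re g)};\eqno(5.2)
$$

B) if $g$ is real, then for all $n\ge C$ and $m\ge0$,
$$
\Big|{1\over n^2}\log Z_n(g,L)-\sum_{j<m}{F_j(g)\over n^j}\Big|\le C\,m!\left({2\over n}\right)^m,\eqno(5.3)
$$
where the functions $F_j$, given by (3.4), are analytic for $|g|<\vep$ and do not depend on $L$.}

\vs
Condition (5.1) holds with $L=\infty$ when all couplings have non-positive real parts, and this gives (1.2) and (1.3). For a given finite $L$, it holds for all sufficiently small $g$.

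Part (B) follows from (A), Lemma 3.4 and the inequality $e^{-n/2}\le m!\,(2/n)^m$. To prove (A), we fix the constants
$$
c={1\over160},\quad\eta={c\over8},\quad\tau^2={1\over2\eta},\quad R_0=32\tau^2,\quad R=48\tau^2,\quad r=10^{-8}.
$$
Note that $R_0<150^2$ and $\eta R_0=16$. The number $\vep$ will be taken small in terms of these constants and of $d$. Since $g$ is even, $V_n(g)=\Phi(H^2)$ with
$$
\Phi(M)=n\sum_{1\le j\le d/2}\left(g_{2j}\T M^j+g_{2j}'\T\Pi M^j\right).
$$

\subsection{A unitary integral for the Gibbs weight}

Let $G=(G_1+iG_2)/\sqrt2$ and $W=G^*G$. We claim that for every polynomial $f$ of the entries of a complex matrix,
$$
f(M)=\int_{U(n)}e^{rn\T U^{-1}M}\,\E f(UW/r)\,dU .\eqno(5.4)
$$
By scaling, it suffices to check this with $r$ replaced by $1$. The reproducing property of the complex Gaussian measure reads $f(M)=\E\{e^{n\T G^*M}f(G)\}$. Here $G=UW^{1/2}$, where $U$ is Haar distributed and independent of $W$. If $\varphi$ is holomorphic on $GL_n({\bf C})$, then $\int\varphi(UA)\,dU$ is holomorphic in $A$ and constant on $U(n)$, and so it is constant. Hence we can replace $U$ by $UW^{1/2}$ in
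$$
\varphi(U)=e^{n\T W^{1/2}U^{-1}M}f(UW^{1/2}),
$$
and (5.4) follows.

Taking cumulants with respect to $W$, we define the polynomial
$$
\Theta(U)=\sum_{k=1}^n{1\over k!}\Cum_k\Big({1\over2}\Phi(UW/r)\Big).
$$
The variable $\Phi(UW/r)$ is a linear combination of words, and $D_B$ inserts the matrix $B$ after one of the factors $U$. By Lemma 3.1, for small $\vep$,
$$
|\Theta(U)|\le n^2,\qquad|D_B\Theta(U)|\le n\|B\|_1/80\qquad\hbox{if}\ \ \|U\|\le2e .\eqno(5.5)
$$
For complex $\lambda$ with $|\lambda|\le2$, we put
$$
K_\lambda(M)=\int_{SU(n)}\exp\left\{\lambda rn\T U^{-1}M+\Theta(\lambda U)\right\}dU,\qquad\tilde Z_\lambda=\E\,K_\lambda(H^2)^2 .
$$
We omit the subscript when $\lambda=1$.

\vs
{\bf Lemma 5.2.} {\it For $\|M\|\le R$,}
$$
K(M)^2=\exp\left\{\Phi(M)+O(n^22^{-n})\right\},\qquad\tilde Z=\exp\left\{S_n(g)+O(n^22^{-n})\right\}.\eqno(5.6)
$$

{\it Proof.} We write $\equiv$ for the equality of power series in $\lambda$ modulo $\lambda^n$. Since $\Phi(0)=0$, the $k$-th cumulant of $\Phi(\lambda UW/r)$ is divisible by $\lambda^k$. Therefore
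$$
e^{\Theta(\lambda U)}\equiv\E\exp\{\Phi(\lambda UW/r)/2\},
$$
where the expectation is taken term by term.

In the integrand of $K_\lambda$, the coefficient of $\lambda^j$ with $j<n$ is a sum of functions such that $\varphi(\zeta U)=\zeta^l\varphi(U)$ with $|l|<n$. Such a function has the same integral over $SU(n)$ and over $U(n)$; if $l\neq0$, both integrals vanish. Now (5.4) gives
$$
K_\lambda(M)\equiv\exp\{\Phi(\lambda^2M)/2\}\qquad\hbox{for every $M$}.\eqno(5.7)
$$

Let $\|M\|\le R$. Since $2erR\le1/80$, Lemma 4.2 applies by (5.5). It shows that $\log K_\lambda(M)$ is holomorphic in $\lambda$ and bounded by $2n^2$. Thus the difference $\log K_\lambda(M)-\Phi(\lambda^2M)/2$ is $O(n^2)$ for $|\lambda|\le2$ and vanishes at zero to order $n$. The Schwarz lemma gives the first relation of (5.6).

The bound $|K_\lambda(H^2)|\le\exp\{n^2+2rn\T H^2\}$ and (2.1) allow us to exchange the expectation with the integrals and with derivatives in $\lambda$. By Lemma 4.1,
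$$
\tilde Z_\lambda=\iint\exp\left\{\Psi(\lambda rU_1^{-1}+\lambda rU_2^{-1})+\Theta(\lambda U_1)+\Theta(\lambda U_2)\right\}dU_1dU_2 .\eqno(5.8)
$$
On $\Omega_1\times\Omega_1$ the argument of $\Psi$ has norm at most $4er<c$. By (4.1), the derivative $D_B$ of this term in either variable is at most $160ern\|B\|_1\le n\|B\|_1/80$. So Lemma 4.2 applies again, and $\log\tilde Z_\lambda=O(n^2)$ for $|\lambda|\le2$.

Let $g^\lambda$ be obtained from $g$ by multiplying the couplings of degree $q$ by $\lambda^q$, so that $\Phi(\lambda^2H^2)=V_n(g^\lambda)$. Squaring (5.7) and taking expectations of the coefficients, we get $\log\tilde Z_\lambda\equiv S_n(g^\lambda)$. If $2^d\vep\le\vep_1$, then $|S_n(g^\lambda)|\le4n^2$ by (3.5) with $m=0$. A second application of the Schwarz lemma completes the proof.

\subsection{Large eigenvalues and proof of Theorem 5.1}

We denote by $\Phi^\circ$, $\Theta^\circ$, $K^\circ$ and $\tilde Z^\circ$ the objects constructed from $\Re g$. The laws of $U$ and $W$ are invariant under complex conjugation, so $K^\circ(M)$ is real for real $M$. Hence $K^\circ(M)^2\ge0$, whatever the norm of $M$. This is the reason for taking the square.

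Let $M$ be real, symmetric and non-negative, with $k$ eigenvalues greater than $R_0$. Its spectral decomposition gives $M=M_0+\Upsilon\Upsilon^T$, where $M_0=M{\bf 1}_{[0,R_0]}(M)$ and $\Upsilon$ is a real $n\times k$ matrix. We put
$$
\beta=\|\Upsilon\|_2^2\ge kR_0,\qquad\omega(M)=\exp\{\Phi^\circ(M_0)+\eta n\beta\}.
$$

{\bf Lemma 5.3.} {\it We have $\E\{\omega(H^2);\ \|H^2\|>R_0\}\le Ce^{-n}\tilde Z^\circ$.}

\vs
{\it Proof.} Fix $k\ge1$ and a matrix $M$ as above. We remove its large eigenvalues by a random projection whose law depends on $k$ only. Let $\Xi$ be an $n\times k$ matrix with independent ${\cal N}(0,\tau^2/n)$ entries, let $P$ be the orthogonal projection on its range, and let $P^\perp=1-P$.

Since $\E\|\Xi\|\le2\tau$ \cite{DS}, the symmetric set $\{\|\Xi\|\le4\tau\}$ has probability at least $1/2$. Shifting the Gaussian density and using this symmetry, we get
$$
\P\{\|\Xi-\Upsilon\|\le4\tau\}\ge{1\over2}e^{-n\beta/(2\tau^2)}={1\over2}e^{-\eta n\beta}.\eqno(5.9)
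$$
On this event $\|P^\perp\Upsilon\|\le4\tau$, because $P^\perp\Xi=0$. Then $M'=P^\perp MP^\perp$ satisfies
$$
\|M'\|\le R,\qquad\|M'-M_0\|_1\le2kR_0+16\tau^2k\le3\beta ,
$$
and $\T PM\ge\beta-16\tau^2k\ge\beta/2$. On matrices of norm at most $R$, the function $\Phi^\circ$ is $C|g|n$-Lipschitz in the trace norm. For small $\vep$ this gives $\Phi^\circ(M_0)\le\Phi^\circ(M')+\eta n\beta$. Using Lemma 5.2 and the relation $c=8\eta$, we obtain on the event (5.9)
$$
\omega(M)\le CK^\circ(M')^2e^{2\eta n\beta}\le Ce^{-2\eta n\beta}K^\circ(M')^2e^{cn\T PM}.
$$
The right-hand side is non-negative for every $\Xi$. We average over $\Xi$ and use (5.9) and $\eta\beta\ge16k$. This gives
$$
\omega(M)\le Ce^{-16nk}\,\E_\Xi\left\{K^\circ(P^\perp MP^\perp)^2e^{cn\T PM}\right\}.\eqno(5.10)
$$

Now fix $P$, and average the expression in braces over $M=H^2$, with no restriction on $H$. The result is the integral (5.8) for $\tilde Z^\circ$, with the argument $Q_0=r(U_1^{-1}+U_2^{-1})$ of $\Psi$ replaced by $Q=P^\perp Q_0P^\perp+cP$. On $\Omega_1\times\Omega_1$ we have $\|Q\|\le2c=1/80$ and $\|Q-Q_0\|_1\le3ck$. Hence $|\Psi(Q)-\Psi(Q_0)|\le2nk$ by (4.1). Lemma 4.2 with $f=e^{\Psi(Q)-\Psi(Q_0)}$ shows that this average is at most $e^{2nk}\tilde Z^\circ$.

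By (5.10) and positivity, the matrices with $k$ large eigenvalues contribute at most $Ce^{-14nk}\tilde Z^\circ$. Summation over $k\ge1$ proves the lemma.

\vs
{\it Proof of Theorem 5.1.} Put $M=H^2$. By Lemma 5.2,
$$
\E\left\{|e^{\Phi(M)}-K(M)^2|;\ \|M\|\le R_0\right\}\le Cn^22^{-n}\,\E\,K^\circ(M)^2=Cn^22^{-n}\tilde Z^\circ .
$$
Suppose that $\|M\|>R_0$. If $\|H\|\le L$, we apply (5.1) to each large eigenvalue and get $\Re\Phi(M)\le\Phi^\circ(M_0)+2\vep n\beta$. So $|e^{\Phi(M)}|\le\omega(M)$, provided that $2\vep\le\eta$. Next, Lemma 4.2 with $f(U)=\exp\{rn\T U^{-1}\Upsilon\Upsilon^T\}$ and Lemma 5.2 give
$$
|K(M)|^2\le|K(M_0)|^2e^{2ern\beta}\le C\omega(M).
$$
Together with Lemma 5.3, these estimates show that
$$
|Z_n(g,L)-\tilde Z|\le Cn^22^{-n}\tilde Z^\circ\qquad\hbox{and}\qquad|\tilde Z|\le\E|K(M)|^2\le C\tilde Z^\circ .
$$
We now apply the second relation of (5.6) to $g$ and to $\Re g$. Since $n^22^{-n}\le Ce^{-n/2}$, we arrive at (5.2). Theorem 5.1 is proved.

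\section{Central Limit Theorem and large deviations}

Let $g$ be real, with $|g|<\vep$, and let $g$ and $L$ satisfy the hypotheses of Theorem 5.1. We denote by $\langle\cdot\rangle_g$ the average with respect to the Gibbs measure with partition function $Z_n(g,L)$. Condition (5.1) involves only the real parts of the couplings. Hence, for real even $h$ with $|g|+|h|\le\vep$, relation (5.2) gives
$$
\left\langle e^{iV_n(h)}\right\rangle_g=\exp\{S_n(g+ih)-S_n(g)\}+O(e^{-n/2}).\eqno(6.1)
$$

\subsection{Central Limit Theorem for the Gibbs measure}

{\bf Theorem 6.1.} {\it For every real even $h$, the law of $n^{-1}V_n(h)-n\,\partial_hF_0(g)$ under the Gibbs measure converges to ${\cal N}(\partial_hF_1(g),\partial_h^2F_0(g))$ as $n\to\infty$.}

\vs
{\it Proof.} We use (6.1) with $\theta h/n$ in place of $h$. By (3.5) with $m=3$, the exponent equals
$$
i\theta n\,\partial_hF_0(g)+i\theta\,\partial_hF_1(g)-{\theta^2\over2}\partial_h^2F_0(g)+O(1/n),
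$$
and the characteristic functions converge as claimed.

\subsection{Graphs with few signed 4-cycles}

Let $\sqrt nH$ be the Seidel matrix of $G(n,1/2)$. Then
$$
n\T H^4=(n-1)(2n-3)+{8\over n}\sum_\gamma\prod_{\alpha\in\gamma}a_\alpha ,
$$
where $\gamma$ runs over the $n(n-1)(n-2)(n-3)/8$ cycles of length four in the complete graph. We write $F_j(t)$ and $S_n(t)$ for the values at the single coupling $g_4=t$. The products over different cycles are orthonormal, so $F_0'(0)=2$ and $F_0''(0)=8$. For small $\delta>0$, let $t_\delta<0$ be the solution of $F_0'(t)=2-\delta$ near zero, and put
$$
I(\delta)=(2-\delta)t_\delta-F_0(t_\delta)={\delta^2\over16}+O(\delta^3).
$$

{\bf Theorem 6.2.} {\it For every sufficiently small fixed $\delta>0$, as $n\to\infty$,}
$$
\log\P\left\{\T H^4\le(2-\delta)n\right\}=-n^2I(\delta)+nF_1(t_\delta)-\log n+O(1).
$$

{\it Proof.} Put $f_n=S_n/n^2$. By (3.5), $f_n=F_0+F_1/n+O(n^{-2})$ in a complex disc. Choose $0<t_0<\vep/2$ such that $\Re f_n''\ge4$ for $|t|\le2t_0$ and large $n$, and let $\delta$ be so small that $t_\delta>-t_0$. The equation $f_n'(t)=2-\delta$ has a real solution $t_n=t_\delta+O(1/n)$. We take the Gibbs measure with $g_4=t_n$ and $L=\infty$, and put $\xi=n\T H^4-(2-\delta)n^2$. Then
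$$
\P\{\xi\le0\}=Z_n(t_n,\infty)\,e^{-(2-\delta)t_nn^2}\left\langle e^{|t_n|\xi}\,{\bf 1}_{\xi\le0}\right\rangle .
$$
By (5.3), the product of the first two factors is $\exp\{-n^2I(\delta)+nF_1(t_\delta)+O(1)\}$. It remains to show that the last factor is of exact order $1/n$.

By (6.1), for $|\theta|\le t_0$,
$$
\langle e^{i\theta\xi}\rangle=\exp\left\{n^2\big(f_n(t_n+i\theta)-f_n(t_n)-i\theta f_n'(t_n)\big)\right\}+O(e^{-n/2}),
$$
and the first term is bounded by $e^{-2n^2\theta^2}$. Let $\chi$ be a continuous integrable function whose Fourier transform is supported in $[-t_0,t_0]$. Fourier inversion and dominated convergence give
$$
n\langle\chi(\xi)\rangle\to\big(2\pi F_0''(t_\delta)\big)^{-1/2}\int\chi(x)\,dx .\eqno(6.2)
$$
Put $\chi_0(x)=x^{-4}\sin^4(t_0x/4)$. A constant multiple of $\chi_0(x)+\chi_0(x+2\pi/t_0)$ lies above $e^{|t_n|x}{\bf 1}_{x\le0}$. The function $(l^2-(x+l)^2)\chi_0(x+l)$ is bounded, is non-positive outside $[-2l,0]$, and has a positive integral if $l$ is large. So a small multiple of it lies below $e^{|t_n|x}{\bf 1}_{x\le0}$. Relation (6.2) applies to both functions, and Theorem 6.2 is proved.

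\section{Summary}

We have studied the walk and closed walk models of $G(n,1/2)$, and of Wigner matrices with symmetric sub-Gaussian entries, in the normalization of 't Hooft. For small even potentials, the first $n$ cumulants determine the partition function with an exponentially small relative error. The free energy therefore has a complete expansion in powers of $1/n$, whose coefficients are convergent sums over connected diagrams. This also gives the Central Limit Theorem under the Gibbs measure and the lower tail of the number of signed 4-cycles up to a bounded factor.

The restriction on the edge probability is part of the problem: for all but finitely many $p$, the centered adjacency matrix of $G(n,p)$ has no expansion of this form, even a formal one. Evenness of the potential was used only to write it as a function of $H^2$. For potentials with odd terms the functions $F_j$ exist by Lemma 3.4, and it remains open whether they give the expansion of the free energy. Large couplings are also outside the reach of our method.

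\end{document}
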